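\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{example}[theo]{Example}
\newtheorem{ass}[theo]{Assumption}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\bL}{\bar\Lambda}
\newcommand{\Ent}{\operatorname{Ent}}

\title{The minimum description length principle for Variable-neighborhood Random Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the estimation of the one-point conditional probabilities of a random field from a single realization on $n$ sites. A candidate model is any rule which predicts each symbol from a context of fewer than $k$ other sites, located anywhere and chosen according to the configuration. We prove two forms of Rissanen's minimum description length principle for such rules. First, penalized pseudo-likelihood satisfies an oracle inequality under every probability measure, with a remainder of order $k$ times the code length of the rule. This order is minimax optimal, and no mixing, stationarity or positivity is needed. Second, we construct one predictor whose log pseudo-likelihood, on every individual configuration, is at least that of every rule, up to the same remainder multiplied by $\log^2 n$. Finally, for positive variable-neighborhood random fields on $\Z^d$ we recover the contexts themselves. The estimator has no tuning constant, and it allows unbounded contexts and phase transitions.
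\end{abstract}

\section{Introduction}

We consider a random field with finite state space, of which one realization is observed in a finite window. We want to learn the conditional law of the symbol at each site given all the others. A parsimonious model for these laws inspects only a few other sites, the {\it context}, and the sites it inspects may depend on the symbols it finds. L\"ocherbach and Orlandi (2011), \cite{LO}, introduced such models under the name of {\it variable-neighborhood random fields}, as the counterpart of the variable-length chains of Rissanen (1983), \cite{R}. They are natural in texture modelling. They also arise when a Markov field is partially observed, see Cassandro, Galves and L\"ocherbach (2012), \cite{CGL}.

For data ordered in time, the theory rests on one principle. If a model has code length $L$, then not knowing it costs of order $L$, in total over the whole sample. This holds for penalized likelihood, see Barron and Cover (1991), \cite{BC}. For mixtures it holds on every individual sequence, see Solomonoff (1978), \cite{So}, and Willems, Shtarkov and Tjalkens (1995), \cite{WST}. The reason is that the product of the conditional probabilities given the past is a probability distribution. For a random field the corresponding product is the pseudo-likelihood of Besag (1975), \cite{Be2}. It is not a probability distribution, and every symbol enters it both as a response and as part of other contexts. Csisz\'ar and Talata (2006), \cite{CT}, point to the resulting lack of martingales and of a mixture distribution as obstacles to extending the one-dimensional theory.

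Our aim is to show that the principle holds for random fields, with $L$ replaced by $kL$, where $k$ bounds the size of the contexts. Theorem \ref{main1} proves this for penalized pseudo-likelihood under an arbitrary probability measure. Theorem \ref{main2} proves it for every individual configuration, with leading constant one and an extra factor $\log^2 n$ in the remainder. Proposition \ref{lower} shows that the order $kL$ is necessary in both. Neither theorem uses any geometry of the set of sites. On $\Z^d$, Theorem \ref{main3} adds the exact recovery of the contexts.

Earlier results on one realization are tied to particular models. In \cite{LO} the object estimated is the radius of the context. The bound on underestimation requires finite range and Dobrushin's condition, and the penalty depends on the unknown smallest conditional probability. Underestimation under infinite range or phase transition is left open there. In \cite{CT} phase transitions are allowed, but the neighborhood does not vary. Both papers search radii of order at most $(\log n)^{1/(2d)}$. Magalh\~aes et al. (2024), \cite{MPDA}, give a pruning algorithm for square contexts in $\Z^2$. The basic tool in \cite{CT,LO} is the coding method of Besag (1974), \cite{Be1}, which splits the lattice into sublattices. Its price is the volume of a ball containing all candidate contexts, however few sites each of them uses.

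Away from the lattice, Dagan, Daskalakis, Dikkala and Kandiros (2021), \cite{DDDK}, bound the error of one-sample estimation by the metric entropy of a class of Ising models. The true law must belong to the class, and the constant is exponential in the interaction strength. Their result covers dense pair interactions, which ours reach only by approximation. Ours cover interactions of any order and strength, hard constraints, and misspecified models. Oracle inequalities from independent copies of a field are due to Lerasle and Takahashi (2016), \cite{LT}. Two-sided prediction and denoising are studied asymptotically by Yu and Verd\'u (2009), \cite{YV}, and Ordentlich (2020), \cite{O}. In the leave-one-out bounds of Fogel and Feder (2025), \cite{FF}, and Qian and Xu (2026), \cite{QX}, the competitors read fixed covariates and not the other responses, which is our case $k=1$. We know of no earlier bound like Theorem \ref{main2} for general rules with $k\ge2$.

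The proof of Theorem \ref{main1} combines the argument of \cite{BC} with a random ordering of the sites. That device comes from Paturi, Pudl\'ak and Zane (1999), \cite{PPZ}. Smal and Talebanfard (2018), \cite{ST}, used it to sharpen a theorem of Meir and Wigderson (2019), \cite{MW}, on predicting the bits of a nearly uniform string. Theorem \ref{main2} needs a different argument. We use exponential weights, see Cesa-Bianchi and Lugosi (2006), \cite{CL}, on a randomly masked sample. A rule abstains when its context is hidden, like the specialists of Freund et al. (1997), \cite{FSSW}. The new step is an identity for the total sensitivity of these weights to the single symbols, which we iterate along a cooling schedule. Theorem \ref{main3} uses coding sets adapted to each pattern, with a test in the spirit of \cite{R} and of Morvai and Weiss (2007), \cite{MoW}.

Section 2 contains definitions and examples, and Section 3 the estimators and main results. The two basic inequalities are established in Sections 4 and 5, and the theorems are proved in Sections 6, 7 and 8. Section 9 lists what remains open. The lower bounds and the application to context trees are proved in the appendix.

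\section{Variable-neighborhood rules}

Let $V$ be a countable set of sites, $\cA$ a finite alphabet and $\mu$ a probability measure on $\cA^V$, with coordinates $X=(X_i)_{i\in V}$. We write
$$\gamma_j(a|X)=\mu(X_j=a\mid X_{V\setminus\{j\}}).$$
The field is observed on a finite set $\Lambda$. The sites to be predicted form a subset $\bL\subset\Lambda$, possibly all of it, and $n=|\bL|\ge2$.

\begin{definition}
A {\it predictor} is a family $p=(p_j)_{j\in\bL}$, where $p_j(\cdot|x)$ is a law on $\cA$ which depends on $x\in\cA^\Lambda$ but not on $x_j$. Its {\it loss} is minus the log pseudo-likelihood,
$$\ell_p(x)=-\sum_{j\in\bL}\log p_j(x_j|x).$$
A {\it rule} is a predictor $q$ together with sets $S^q_j(x)\subset\Lambda\setminus\{j\}$ such that
\begin{equation}\label{stop}
y=x\hbox{ on }S^q_j(x)\quad\Longrightarrow\quad S^q_j(y)=S^q_j(x)\ \hbox{ and }\ q_j(\cdot|y)=q_j(\cdot|x).
\end{equation}
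Put $T^q_j(x)=S^q_j(x)\cup\{j\}$. The {\it width} of $q$ is $\max_{j,x}|T^q_j(x)|$.
\end{definition}

\begin{rem}\label{local}
Let $\Gamma\subset\Lambda$. By \eqref{stop}, the restriction $x_\Gamma$ decides whether $S^q_j(x)\subset\Gamma$. If this inclusion holds, then $S^q_j(x)$ and $q_j(\cdot|x)$ are functions of $x_\Gamma$. In particular $S^q_j(x)$ does not depend on $x_j$.
\end{rem}

\begin{example}\label{vnrf}
Let $V=\Z^d$ and $X^j=(X_{j+v})_{v\ne0}$. Suppose that $\gamma_j(\cdot|X)=\gamma(\cdot|X^j)$ for all $j$, for one measurable kernel $\gamma$. A {\it pattern} $b$ is a configuration on a subset of $\Z^d\setminus\{0\}$, its support, whose cardinality is the size $|b|$. It {\it occurs} at $j$ if $X^j$ extends it. It is {\it determining} if $\gamma(\cdot|\omega)$ takes the same value $\gamma(\cdot|b)$ for all $\omega$ extending $b$.

A finite determining restriction $c$ of $\omega$ is the {\it context} of $\omega$ if every determining restriction of $\omega$, finite or not, extends $c$. As in \cite{LO}, $\mu$ is a translation covariant {\it variable-neighborhood random field} if almost surely every $X^j$ has a context $c_j$. Two configurations with contexts, which agree on the context of one of them, have the same context. So if all configurations have contexts of size less than $k$, which fit in $\Lambda$ around the sites of $\bL$, then $\gamma$ is a rule of width at most $k$.
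\end{example}

\begin{example}
The conditional probabilities of a Markov field on any graph on $\Lambda$ with degrees less than $k$ form a rule of width at most $k$. Hard constraints are allowed, and different rules may use different graphs. In a general rule, one site may even belong to the contexts of all the others.
\end{example}

\begin{example}\label{tree}
A {\it context tree} $\tau$ on $\Z^d$ is a rooted tree of the following kind. Each inner node carries an offset $v\ne0$, not repeated along a branch, and has one child for each symbol. Each leaf carries a law on $\cA$. To predict $x_j$ one descends from the root, following the symbol $x_{j+v}$ at a node with offset $v$. If all inspected sites lie in $\Lambda$, a tree of depth less than $k$ gives a rule of width at most $k$, however long its offsets are. We write $|\tau|$ for the number of nodes.
\end{example}

For two laws $P,Q$ let $D(P\|Q)$ be the Kullback-Leibler information and $h^2(P,Q)=\sum_a(\sqrt{P(a)}-\sqrt{Q(a)})^2$. Recall that $h^2\le D$. We measure errors by
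$$\cH(p,q)=\sum_{j\in\bL}h^2\big(p_j(\cdot|X),q_j(\cdot|X)\big),\qquad
\cR(p)=\E\sum_{j\in\bL}D\big(\gamma_j(\cdot|X)\,\|\,p_j(\cdot|X)\big).$$
Both are totals over the $n$ sites. The first is evaluated on the observed realization. This is natural here, since without assumptions on $\mu$ a second realization may show only contexts absent from the first. With $\Ent$ denoting Shannon entropy, every predictor satisfies
\begin{equation}\label{decomp}
\E\,\ell_p(X)=\sum_{j\in\bL}\Ent(X_j\mid X_{V\setminus\{j\}})+\cR(p).
\end{equation}

\section{Estimation procedure and main results}

Let $\cQ$ be a countable family of rules of width at most $k$. Let $L:\cQ\to[0,\infty)$ be a {\it code length}, that is, $\sum_{q\in\cQ}e^{-L(q)}\le1$. The rules need not be the conditional probabilities of any measure.

\begin{definition}{\bf The estimator.}
Let $\hat q$ be a minimizer over $q\in\cQ$ of
$$\ell_q(X)+4k\,L(q).$$
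\end{definition}
A minimizer exists because $\ell_q\ge0$ and the sets $\{L\le t\}$ are finite. Here and below, ties are broken in a fixed way.

\subsection{Main results}

\begin{theo}\label{main1}{\bf (Estimation)}
For every probability measure $\mu$,
\begin{equation}\label{oracle}
\E\,\cH(\gamma,\hat q)\le\inf_{p\in\cQ}\big\{154\,\cR(p)+16\,k\,L(p)\big\}.
\end{equation}
If $\cR(p)=0$ for some $p\in\cQ$, then for all $z>0$
$$\mu\big[\cH(\gamma,\hat q)>8k\,(L(p)+z)\big]\le e^{-z}.$$
\end{theo}

\begin{theo}\label{main2}{\bf (Prediction)}
Let $M=\lceil\log_2n\rceil$ and $C_n=M(M+1)/2$. There is a predictor $u$, constructed in Section \ref{proof2}, such that for every $x\in\cA^\Lambda$ and every $q\in\cQ$,
\begin{equation}\label{regret}
\ell_u(x)\le\ell_q(x)+C_n\,k\,L(q)+\log(e|\cA|).
\end{equation}
Consequently, for every probability measure $\mu$,
$$\cR(u)\le\inf_{q\in\cQ}\big\{\cR(q)+C_n\,k\,L(q)\big\}+\log(e|\cA|).$$
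\end{theo}

For a finite family we may take $L=\log|\cQ|$. The next result then shows that the remainder in Theorem \ref{main1} is optimal up to a constant, and that in Theorem \ref{main2} up to the order of $C_n$.

\begin{prop}\label{lower}
Let $|\cA|=2$, $V=\Lambda=\bL$ and $km\le n$. There are $2^m$ positive measures $\mu_\theta$, whose conditional probabilities $\gamma^\theta$ are rules of width $k$, such that every estimator $\tilde q$ and every predictor $u$ satisfy
$$\max_\theta\E_\theta\,\cH(\gamma^\theta,\tilde q)\ge\frac{km}{30},\qquad
\max_{x,\theta}\big\{\ell_u(x)-\ell_{\gamma^\theta}(x)\big\}\ge km\log\frac32 .$$
\end{prop}

\begin{rem}
\begin{enumerate}
\item The content of Theorem \ref{main2} is that $u_j$ does not see $x_j$. The best rule for $x$ has small loss, but its choice depends on $x_j$, through the term $j$ and through every context containing $j$.
\item If all contexts lie in a ball of radius $r$ in $\Z^d$, a Bayes mixture on each coset of $(r+1)\Z^d$ gives \eqref{regret} with remainder $(r+1)^dL(q)$. This elementary bound is the better one for small $r$. It is void for macroscopic $r$, and has no analogue when any site may depend on any other.
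\item Let $W$ be any discrete random variable, jointly distributed with $X$, and let $q^w$ be rules of width at most $k$. Take $L(q^w)=-\log\mathbb P(W=w)$ in \eqref{regret}. By \eqref{decomp},
$$\sum_{j\in\bL}\Ent(X_j\mid X_{V\setminus\{j\}})\le\E\,\ell_{q^W}(X)+C_n\,k\,\Ent(W)+\log(e|\cA|).$$
Thus a short advice and small contexts never predict much better than the view of all other sites. The theorems of \cite{MW,ST} are statements of this type for the uniform measure.
\end{enumerate}
\end{rem}

\subsection{Fields on the lattice}\label{lattice}

Let $V=\Z^d$, let $\bL$ and $\Lambda$ be the balls of radii $R$ and $2R$ around the origin in the maximum norm, so that $n=(2R+1)^d$. Let $\cQ$ consist of the context trees of depth less than $k$ with offsets in $\bL$, whose leaf laws are proportional to vectors in $\{1,\dots,n\}^\cA$. Put $L(\tau)=(|\cA|+1)|\tau|\log n$.

\begin{cor}\label{trees}
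There is a constant $C$, depending only on $|\cA|$, with the following property. For every tree $\tau$ of depth less than $k$ with offsets in $\bL$ and arbitrary leaf laws, every $\mu$ and every $x$,
$$\E\,\cH(\gamma,\hat q)\le C\big(\cR(\tau)+k|\tau|\log n\big),\qquad \ell_u(x)\le\ell_\tau(x)+Ck|\tau|\log^3n .$$
If $k=\lceil\log n\rceil$, then $\E\,\cH(\gamma,\hat q)/n\to0$ and $\cR(u)/n\to0$ as $R\to\infty$, for every stationary $\mu$.
\end{cor}

\begin{rem}
Unbounded contexts are handled by truncation. Let $\tau^1,\tau^2,\dots$ be any list of possibly infinite trees, for instance all computable ones, and let $k=\lceil\log^2n\rceil$. Stop each tree, and predict uniformly, when it asks for a $k$-th site or for an offset outside $\bL$. Give the $m$-th of these rules the code length $2\log(m+1)$. Suppose that $\gamma$ is given by $\tau^m$, and that the number and the distances of the inspected sites have exponential tails, uniformly in $j$. Each stopped site contributes at most $\log|\cA|$ to $\cR$, so the truncated rule has $\cR=o(1)$. Theorem \ref{main1} then bounds the total error over all $n$ sites by $32\lceil\log^2n\rceil\log(m+1)+o(1)$.
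\end{rem}

We now turn to the contexts themselves.

\begin{ass}\label{pos}
The measure $\mu$ is a variable-neighborhood random field as in Example \ref{vnrf}, and $q_{min}=\inf_{a,\omega}\gamma(a|\omega)>0$.
\end{ass}

The difficulty of the site $j$ is described by three numbers. Let $\omega=X^j$ and let $v$ be in the support of $c_j$. The restriction of $\omega$ to the complement of $v$ is not determining. So we can fix a configuration $\omega^v$, differing from $\omega$ only at $v$, with $\gamma(\cdot|\omega^v)\ne\gamma(\cdot|\omega)$. Since $q_{min}>0$, changing one symbol preserves $\mu$-null sets. Hence $\omega^v$ almost surely has a context $c_j^v$. Let $s_j\ge1$ and $R_j\ge0$ be the least integers bounding the sizes and the radii of $c_j$ and of all the $c_j^v$. Let
$$\Delta_j=\min_v\|\gamma(\cdot|\omega)-\gamma(\cdot|\omega^v)\|_\infty ,$$
with $\Delta_j=1$ if $c_j$ is empty. Almost surely $s_j$ and $R_j$ are finite and $\Delta_j>0$.

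From now on all patterns are supported in $\bL\setminus\{0\}$. For each support $S$, fix a partition of $\bL$ into at most $2|S|+1$ classes such that no two sites of a class differ by an element of $S$. Greedy coloring provides one. For a pattern $b$ with support $S$, take the class in which $b$ occurs most often. Let $N(b)$ be the number of these occurrences and $\hat p(\cdot|b)$ the empirical law of the symbols $X_i$ at them. Put
$$g_n=\log(2n|\cA|),\qquad\varepsilon(b)=\sqrt{\frac{(|b|+3)\,g_n}{2N(b)}} .$$

\begin{definition}{\bf The context estimator.}
A pattern $b$ is {\it rejected} if it has extensions $b',b''$ with $N(b'),N(b'')\ge1$ and
$$\|\hat p(\cdot|b')-\hat p(\cdot|b'')\|_\infty>\varepsilon(b')+\varepsilon(b'').$$
Let $\hat c_j$ be a pattern of least size which occurs at $j$ and is not rejected.
\end{definition}
A pattern with support $\bL\setminus\{0\}$ is never rejected, so $\hat c_j$ exists.

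\begin{theo}\label{main3}{\bf (Contexts)}
Let Assumption \ref{pos} hold. With probability at least $1-n^{-2}$, we have $\hat c_j=c_j$ for all $j\in\bL$ such that
\begin{equation}\label{easy}
R_j\le R\qquad\hbox{and}\qquad n\,q_{min}^{2s_j}\,\Delta_j^2\ge3200\,s_j^4\,g_n .
\end{equation}
In particular, almost surely, for every $j$ we have $\hat c_j=c_j$ for all large $R$. If $\mu$ is stationary, the proportion of sites $j\in\bL$ with $\hat c_j\ne c_j$ tends to zero almost surely.
\end{theo}

\begin{rem}
The estimator does not use $q_{min}$, and $\mu$ need not be the only measure consistent with $\gamma$. For gaps $\Delta_j$ bounded below, condition \eqref{easy} allows sizes up to a small multiple of $\log n$ and radii of the order of the window. The radii accessible in \cite{CT,LO} are at most $(\log n)^{1/(2d)}$.
\end{rem}

\section{Deviation inequalities for the pseudo-likelihood}

We begin with an inequality for a single symbol. Its law is $\pi$, and we compare two other laws $p$ and $q$. The correction $\beta$ pays for the difference between $\pi$ and $p$, and it does not depend on $q$.

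\begin{lemma}\label{one}
Let $\pi,p$ be laws on $\cA$ with $D(\pi\|p)<\infty$. For $\pi(a)>0$ put
$$\beta(a)=\frac12\log_+\frac{\pi(a)}{4p(a)}+9h^2(\pi,p).$$
Then, summing over the support of $\pi$, we have for every law $q$
$$\sum_a\pi(a)\beta(a)\le\frac{19}2D(\pi\|p),\qquad\sum_a\pi(a)\sqrt{\frac{q(a)}{p(a)}}\;e^{-\beta(a)}\le e^{-h^2(p,q)/4}.$$
\end{lemma}

\begin{proof}
For $z\ge0$ we have $z\log_+(z/4)\le z\log z-z+1$. Take $z=\pi(a)/p(a)$ and integrate against $p$. Together with $h^2\le D$, this gives the first bound.

Let $f(a)=\pi(a)/\sqrt{\max(p(a),\pi(a)/4)}$, with $f(a)=0$ if $\pi(a)=0$. The second sum equals $e^{-9h^2(\pi,p)}\langle f,\sqrt q\rangle$. Pointwise,
$$|f-\sqrt p|\le3\,|\sqrt\pi-\sqrt p|.$$
Indeed, where $0<\pi\le4p$ we have $f-\sqrt p=(\sqrt\pi-\sqrt p)(\sqrt\pi+\sqrt p)/\sqrt p$. Where $\pi>4p$ we have $0\le f-\sqrt p=2\sqrt\pi-\sqrt p\le3(\sqrt\pi-\sqrt p)$. Where $\pi=0$ the bound is clear. Moreover $\langle f,\sqrt p\rangle\le1$. By the Cauchy-Schwarz inequality,
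\begin{align*}
\langle f,\sqrt q\rangle&=\langle f,\sqrt p\rangle+\langle\sqrt p,\sqrt q-\sqrt p\rangle+\langle f-\sqrt p,\sqrt q-\sqrt p\rangle\\
&\le1-\tfrac12h^2(p,q)+3h(\pi,p)h(p,q)\ \le\ 1-\tfrac14h^2(p,q)+9h^2(\pi,p).
\end{align*}
We conclude with $1+y\le e^y$.
\end{proof}

The next proposition replaces the fact that a likelihood ratio has expectation at most one.

\begin{prop}\label{kraft}
Let $p$ be a rule of width at most $k$ with $\cR(p)<\infty$. There is a random variable $B=B(X)\ge0$ with $\E B\le19\cR(p)/(2k)$ such that, for every rule $q$ of width at most $k$,
$$\E\exp\left\{\frac{\ell_p(X)-\ell_q(X)}{4k}+\frac{\cH(p,q)}{8k}-B\right\}\le1 .$$
\end{prop}

\begin{proof}
Enlarge $\Lambda$ by auxiliary sites $(j,1),\dots,(j,2k)$, $j\in\bL$, which carry no symbols. They serve to make all contexts equally large. Complete $T^p_j(X)$ to a set $\Pi_j$ of exactly $k$ sites by adding $(j,1),(j,2),\dots$ in this order. Complete $\Pi_j\cup T^q_j(X)$ to a set $\Theta_j$ of exactly $2k$ sites by adding $(j,k+1),(j,k+2),\dots$.

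Order the enlarged set uniformly at random, independently of $X$. Let $E_j$ be the event that $j$ comes last in $\Pi_j$, and $F_j\subset E_j$ the event that it comes last in $\Theta_j$. Then
\begin{equation}\label{last}
\mathbb P(E_j|X)=\frac1k,\qquad\mathbb P(F_j|X)=\frac1{2k}.
\end{equation}
Let $\cF_j$ be generated by the order and by the symbols at the sites of $\Lambda$ preceding $j$. By Remark \ref{local}, $E_j$ and $F_j$ belong to $\cF_j$. Moreover $p_j=p_j(\cdot|X)$ is $\cF_j$-measurable on $E_j$, and $q_j=q_j(\cdot|X)$ is $\cF_j$-measurable on $F_j$. The law of $X_j$ given $\cF_j$ is $\pi_j=\E[\gamma_j|\cF_j]$. By convexity of $D$ and \eqref{last},
$$\E\big[1_{E_j}D(\pi_j\|p_j)\big]\le\E\big[1_{E_j}D(\gamma_j\|p_j)\big]=\frac1k\,\E D(\gamma_j\|p_j).$$
On $E_j$ let $\beta_j=\beta(X_j)$, where $\beta$ is the function of Lemma \ref{one} for the pair $\pi_j,p_j$. Off $E_j$ let $\beta_j=0$. Put $B=\E[\sum_j\beta_j|X]$. This variable does not depend on $q$, and it has the stated expectation bound by Lemma \ref{one}.

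Now let
$$Y_j=\frac12\log\frac{q_j(X_j)}{p_j(X_j)}+\frac14h^2(p_j,q_j)\in[-\infty,\infty).$$
By Lemma \ref{one}, the variable $\exp\{1_{F_j}(Y_j-\beta_j)\}$ has conditional mean at most one given $\cF_j$. For a fixed order, it is a function of the symbols at $j$ and at the sites preceding $j$. Integrate the product of these variables from the last site to the first. Since $\beta_j\ge0$, we get
$$\E\exp\Big\{\sum_j1_{F_j}Y_j-\sum_j\beta_j\Big\}\le1 .$$
Finally apply Jensen's inequality conditionally on $X$. By \eqref{last}, the conditional mean of the exponent is $\sum_jY_j/(2k)-B$, which is the exponent in the statement.
\end{proof}

\section{A stability inequality for exponential weights}\label{round}

In this section the configuration $x$ is deterministic. We describe a random operation which improves a given rule $r$, and we bound how much the operation reveals about the single symbols.

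Let $\kappa$ be a positive probability on a countable family $\cQ$ of rules. We assume that all probabilities given by $r$ and by the rules in $\cQ$ exceed a common positive constant. Let $\lambda>0$, and let $K$ be an integer with $|T^r_j(x)\cup T^q_j(x)|\le K$ for all $q,j,x$. Let $\Lambda^+$ be $\Lambda$ enlarged by auxiliary sites $(j,1),\dots,(j,K)$, $j\in\bL$. Complete $T^r_j(x)\cup T^q_j(x)$ to a set $\Theta^q_j(x)$ of exactly $K$ sites by adding $(j,1),(j,2),\dots$.

We think of $\Gamma\subset\Lambda^+$ as the set of visible sites. Define $r[q,\Gamma]$ by
$$r[q,\Gamma]_j(\cdot|x)=\begin{cases}q_j(\cdot|x)&\hbox{if }\Theta^q_j(x)\subset\Gamma,\\ r_j(\cdot|x)&\hbox{otherwise.}\end{cases}$$
With the sets $S^r_j(x)\cup S^q_j(x)$, this is a rule of width at most $K$. Its gain over $r$ is
$$G_\Gamma(q)=\ell_r(x)-\ell_{r[q,\Gamma]}(x)=\sum_{j:\ \Theta^q_j(x)\subset\Gamma}\log\frac{q_j(x_j|x)}{r_j(x_j|x)} .$$
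Define a probability on $\cQ$ by
$$w_\Gamma(q)=\kappa(q)\exp\Big\{\frac\lambda{2K}G_\Gamma(q)-\psi(\Gamma)\Big\},\qquad
\psi(\Gamma)=\log\sum_q\kappa(q)\,e^{\lambda G_\Gamma(q)/(2K)} .$$
By Remark \ref{local}, $w_\Gamma$ depends on $x$ only through the symbols in $\Gamma\cap\Lambda$.

A {\it round} consists of three steps. Draw $t\in[0,1]$ with density $Kt^{K-1}$. Put each site of $\Lambda^+$ in $\Gamma$ independently with probability $t$. Draw $Q$ from $w_\Gamma$ and return the rule $r[Q,\Gamma]$.

\begin{prop}\label{stab}
For every $x$ and every $q\in\cQ$, the expectation over one round satisfies
$$\E\Big[\lambda\,\ell_{r[Q,\Gamma]}(x)+\sum_{i\in\Gamma}D(w_\Gamma\|w_{\Gamma\setminus\{i\}})\Big]\le\frac\lambda2\big(\ell_r(x)+\ell_q(x)\big)+K\log\frac1{\kappa(q)} .$$
\end{prop}

\begin{proof}
Write
$$\bar G(\Gamma)=\sum_{q'}w_\Gamma(q')G_\Gamma(q'),\qquad\partial\psi(\Gamma)=\sum_{i\in\Gamma}\big(\psi(\Gamma)-\psi(\Gamma\setminus\{i\})\big).$$
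Each term of $G_\Gamma(q')$ is absent from $G_{\Gamma\setminus\{i\}}(q')$ for exactly $K$ sites $i$. Hence $\sum_{i\in\Gamma}(G_\Gamma-G_{\Gamma\setminus\{i\}})=KG_\Gamma$, and we obtain the identity
\begin{equation}\label{euler}
\sum_{i\in\Gamma}D(w_\Gamma\|w_{\Gamma\setminus\{i\}})=\frac\lambda2\,\bar G(\Gamma)-\partial\psi(\Gamma).
\end{equation}
Also $\lambda\bar G(\Gamma)/(2K)-\psi(\Gamma)=D(w_\Gamma\|\kappa)\ge0$. Given $\Gamma$, the mean loss of $r[Q,\Gamma]$ is $\ell_r(x)-\bar G(\Gamma)$. So the conditional expectation of the quantity in the statement, given $\Gamma$, is
\begin{equation}\label{cond}
\lambda\ell_r(x)-\frac\lambda2\bar G(\Gamma)-\partial\psi(\Gamma)\ \le\ \lambda\ell_r(x)-K\psi(\Gamma)-\partial\psi(\Gamma).
\end{equation}
The function $\Psi(t)=\E[\psi(\Gamma)|t]$ is a polynomial. Differentiating site by site, as in the Margulis-Russo formula, gives $t\Psi'(t)=\E[\partial\psi(\Gamma)|t]$. By the choice of the density of $t$,
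$$\E\big[K\psi(\Gamma)+\partial\psi(\Gamma)\big]=\int_0^1Kt^{K-1}\big(K\Psi+t\Psi'\big)\,dt=K\int_0^1(t^K\Psi)'\,dt=K\psi(\Lambda^+).$$
When all sites are visible, $G_{\Lambda^+}(q)=\ell_r(x)-\ell_q(x)$. Keeping only the term $q$ in $\psi(\Lambda^+)$, we get
$$K\psi(\Lambda^+)\ge K\log\kappa(q)+\frac\lambda2\big(\ell_r(x)-\ell_q(x)\big).$$
Taking expectations in \eqref{cond} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{main1}}

Fix $p\in\cQ$ with $\cR(p)<\infty$ and let $B$ be as in Proposition \ref{kraft}. Multiply the inequality of that proposition by $e^{-L(q)}$, sum over $q\in\cQ$, and keep only the term $q=\hat q$ inside the expectation. By definition of the estimator,
$$\frac{\ell_p(X)-\ell_{\hat q}(X)}{4k}-L(\hat q)\ge-L(p).$$
Therefore
\begin{equation}\label{moment}
\E\exp\left\{\frac{\cH(p,\hat q)}{8k}-B-L(p)\right\}\le1 .
\end{equation}
Jensen's inequality gives $\E\,\cH(p,\hat q)\le76\,\cR(p)+8kL(p)$. Since $\cH(\gamma,\hat q)\le2\cH(\gamma,p)+2\cH(p,\hat q)$ and $\E\,\cH(\gamma,p)\le\cR(p)$, we obtain \eqref{oracle}.

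If $\cR(p)=0$, then almost surely $B=0$ and $p_j=\gamma_j$ for all $j\in\bL$. The tail bound is then Markov's inequality applied to \eqref{moment}. \qed

\section{Proof of Theorem \ref{main2}}\label{proof2}

Replace each $q_j$ by its mixture with the uniform law, with weights $n/(n+1)$ and $1/(n+1)$. This keeps the width, bounds all probabilities from below, and increases $\ell_q$ by at most $n\log(1+1/n)\le1$. So it suffices to prove \eqref{regret} for the modified rules, with $\log|\cA|$ as last term. Let $\kappa$ be proportional to $e^{-L}$. Then $\log(1/\kappa)\le L$.

\medskip\noindent{\bf Construction.}
Let $r^0$ be the uniform rule, with empty contexts. Perform $M$ rounds. Round $m$ starts from $r^{m-1}$, uses the parameters
$$K_m=mk,\qquad\lambda_m=2^{m-M},$$
draws $\Gamma_m$ and then $Q_m$ from its weights $w^m_{\Gamma_m}$, and returns $r^m=r^{m-1}[Q_m,\Gamma_m]$. By induction $r^m$ has width at most $mk$, so $K_m$ is admissible. The rule $r^m$ is determined by the draws of the first $m$ rounds. Let $P_x$ be the law of $(\Gamma_1,Q_1,\dots,\Gamma_M,Q_M)$.

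For $j\in\bL$, let $P_{x,j}$ be the law obtained by drawing $Q_m$ from $w^m_{\Gamma_m\setminus\{j\}}$ in every round. The returned rule is still $r^{m-1}[Q_m,\Gamma_m]$. The law $P_{x,j}$ does not depend on $x_j$. Hence
$$u_j(a|x)=\E_{P_{x,j}}\big[r^M_j(a|x)\big]$$
defines a predictor.

\medskip\noindent{\bf The bound.}
Changing the measure and using Jensen's inequality,
$$-\log u_j(x_j|x)\le\E_{P_x}\big[-\log r^M_j(x_j|x)\big]+D(P_x\|P_{x,j}).$$
By the chain rule, $D(P_x\|P_{x,j})=\sum_m\E_{P_x}D(w^m_{\Gamma_m}\|w^m_{\Gamma_m\setminus\{j\}})$. Put
$$a_m=\E_{P_x}\ell_{r^m}(x),\qquad d_m=\E_{P_x}\sum_{i\in\Gamma_m}D\big(w^m_{\Gamma_m}\|w^m_{\Gamma_m\setminus\{i\}}\big).$$
The divergence for a site $j\notin\Gamma_m$ is zero, and those for $i\notin\bL$ are nonnegative. Summing over $j\in\bL$, we get
\begin{equation}\label{sum}
\ell_u(x)\le a_M+\sum_{m=1}^Md_m .
\end{equation}
Apply Proposition \ref{stab} conditionally on the first $m-1$ rounds. As $\lambda_m/2=\lambda_{m-1}$,
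$$\lambda_ma_m+d_m\le\lambda_{m-1}a_{m-1}+\lambda_{m-1}\ell_q(x)+mk\,L(q).$$
These inequalities telescope. We have $\lambda_M=1$, $\sum_{m=1}^M\lambda_{m-1}\le1$ and $\lambda_0a_0=2^{-M}n\log|\cA|\le\log|\cA|$. Thus
$$a_M+\sum_{m=1}^Md_m\le\log|\cA|+\ell_q(x)+C_n\,k\,L(q).$$
With \eqref{sum}, this proves \eqref{regret}. The bound on $\cR(u)$ follows from \eqref{decomp}. \qed

\section{Proof of Theorem \ref{main3}}

\begin{lemma}\label{counts}
With probability at least $1-n^{-2}$ the following statements hold.
\begin{itemize}
\item[(a)] Every determining $b$ with $N(b)\ge1$ satisfies $\|\hat p(\cdot|b)-\gamma(\cdot|b)\|_\infty\le\varepsilon(b)$.
\item[(b)] For every integer $s\ge1$ with $nq_{min}^s\ge200s^4g_n$, every pattern $b$ with $|b|\le s$ satisfies $N(b)\ge nq_{min}^s/(6s^3)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Fix a determining $b$ and a class $I$ of its partition. Condition on the symbols outside $I$. They decide at which sites of $I$ the pattern occurs. The symbol at each of these sites has law $\gamma(\cdot|b)$ given all other symbols. So these symbols are conditionally independent with this law. By Hoeffding's inequality, the bound in (a), written with the count and the empirical law of the class $I$, fails with probability at most $2|\cA|e^{-(|b|+3)g_n}$. There are at most $n$ classes, and at most $(n|\cA|)^s$ patterns of size $s$. The total probability of failure is at most
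$$\sum_{s\ge0}2n|\cA|\,(n|\cA|)^s(2n|\cA|)^{-s-3}=2(2n|\cA|)^{-2}\le n^{-2}/2 .$$

(b) Let $b$ have support $S$ with $|S|\le s$. A translate of $S$ meets at most $s(s-1)$ other translates. So there are at least $n/s^2$ sites $i\in\bL$ whose sets $i+S$ are disjoint. Given the symbols outside $i+S$, the pattern occurs at $i$ with probability at least $q_{min}^s$. The number of occurrences in $\bL$ therefore dominates a binomial variable with mean at least $nq_{min}^s/s^2$. By Chernoff's bound, it is less than $nq_{min}^s/(2s^2)$ with probability at most
$$\exp\{-nq_{min}^s/(8s^2)\}\le e^{-25s^2g_n}.$$
Otherwise one of the at most $3s$ classes contains $nq_{min}^s/(6s^3)$ occurrences or more. There are at most $e^{sg_n}$ patterns of size at most $s$, and $\sum_{s\ge1}e^{-24sg_n}\le n^{-2}/2$.
\end{proof}

We work on the event of Lemma \ref{counts}. All extensions of a determining pattern are determining, with the same law. By (a), no determining pattern is rejected.

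Let $j$ satisfy \eqref{easy} and put $s=2s_j$. Then $nq_{min}^s\Delta_j^2\ge200s^4g_n$ and $\Delta_j\le1$, so (b) applies. Every pattern $b$ with $|b|\le s$ thus satisfies
\begin{equation}\label{eps}
\varepsilon(b)^2\le\frac{12s^4g_n}{nq_{min}^s}\le\frac{12}{200}\Delta_j^2<\frac{\Delta_j^2}{16}.
\end{equation}
Let $b\ne c_j$ occur at $j$, with $|b|\le|c_j|$. Some $v$ in the support of $c_j$ lies outside the support of $b$. So $b$ is a restriction of both $\omega=X^j$ and $\omega^v$. Let $b'$ be the common extension of $b$ and $c_j$ to the union of their supports, and $b''$ that of $b$ and $c_j^v$. Both are determining and have size at most $s$. Both are supported in $\bL$, since $R_j\le R$. Their laws are $\gamma(\cdot|\omega)$ and $\gamma(\cdot|\omega^v)$. By (a) and \eqref{eps},
$$\|\hat p(\cdot|b')-\hat p(\cdot|b'')\|_\infty\ge\Delta_j-\varepsilon(b')-\varepsilon(b'')>\varepsilon(b')+\varepsilon(b'').$$
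Hence $b$ is rejected. As $c_j$ is not, we have $\hat c_j=c_j$.

The bounds $n^{-2}$ are summable in $R$. By the Borel-Cantelli lemma, almost surely the event of Lemma \ref{counts} holds for all large $R$. For fixed $m$ and large $R$, condition \eqref{easy} holds at every site with $\max(s_j,R_j,1/\Delta_j)\le m$. This gives the second assertion. If $\mu$ is stationary, the ergodic theorem shows that the proportion of the remaining sites converges almost surely. Its limit is the conditional probability of $\{\max(s_0,R_0,1/\Delta_0)>m\}$ given the invariant $\sigma$-algebra, which tends to zero as $m\to\infty$. \qed

\section{Final comments}

For a random field, the statistical cost of a model is controlled by its code length and by the number of sites in its contexts. The positions of these sites, the strength of the interaction and the phase of the field do not enter the bounds.

Three questions remain open. We do not know whether the factor $C_n$ in Theorem \ref{main2} can be replaced by a constant. In Theorems \ref{main1} and \ref{main2} the width $k$ is chosen in advance, and it would be better to charge each rule for its own width. Finally, the recursion in the appendix computes the estimator of Corollary \ref{trees} in polynomial time for bounded $k$, and for connected contexts of logarithmic size. We have no such algorithm for scattered contexts of growing size.

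\section{Appendix}

\subsection{Proof of Proposition \ref{lower}}

Let $\cA=\{-1,1\}$. Choose disjoint blocks $\Gamma_1,\dots,\Gamma_m$ of $k$ sites each, and put $\chi_l(x)=\prod_{i\in\Gamma_l}x_i$. For $\theta\in\{-1,1\}^m$ let
$$\mu_\theta(x)=2^{-n}\prod_{l=1}^m\Big(1+\frac{\theta_l\chi_l(x)}2\Big).$$
For $j\in\Gamma_l$, the law $\gamma^\theta_j$ gives probability $3/4$ to the symbol which makes $\chi_l=\theta_l$. Outside the blocks it is uniform. So $\gamma^\theta$ is a rule of width $k$.

Draw $\theta$ uniformly. Given $X$, both values of $\theta_l$ have probability at least $1/4$. The two possible laws at a site of $\Gamma_l$ have $h^2=2-\sqrt3$. So their squared distances from any third law add up to at least $(2-\sqrt3)/2$. Each of the $km$ sites in the blocks therefore contributes at least $(2-\sqrt3)/8>1/30$ to the mean of $\cH(\gamma^\theta,\tilde q)$.

For the second bound, $\min_\theta\ell_{\gamma^\theta}(x)=n\log2-km\log(3/2)$ for every $x$. By \eqref{decomp}, the average of $\ell_u$ under the uniform measure is at least $n\log2$. \qed

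\subsection{Proof of Corollary \ref{trees}}

A node carries one of at most $n+n^{|\cA|}\le n^{|\cA|+1}$ labels, and its label tells whether it is a leaf. Listing the labels in depth-first order is a prefix code. So $L$ is a code length.

Given $\tau$, replace each leaf law $\pi$ by the law proportional to $\max(1,\lceil n\pi(a)\rceil)$. The new law is at least $\pi\cdot n/(n+|\cA|)$. We obtain a tree of $\cQ$ with the same number of nodes, whose loss is at most $\ell_\tau+|\cA|$. By \eqref{decomp}, its value of $\cR$ is at most $\cR(\tau)+|\cA|$. The two inequalities now follow from Theorems \ref{main1} and \ref{main2}.

Let $\mu$ be stationary. Let $\tau_r$ inspect all offsets of norm at most $r$, and carry the true conditional laws at its leaves. For fixed $r$ this tree is admissible when $R$ is large, and
$$\cR(\tau_r)/n=\Ent(X_0\mid X_v,\ 0<\|v\|\le r)-\Ent(X_0\mid X_v,\ v\ne0).$$
The right side tends to zero as $r\to\infty$, by martingale convergence. Letting first $R$ and then $r$ tend to infinity proves the last assertion. \qed

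\medskip
We close with the computation of $\hat q$. The criterion is a sum over the nodes of the tree. Let $F(b)$ be its least value on a subtree rooted at a node reached by the pattern $b$. Then
$$F(b)=4k(|\cA|+1)\log n+\min\Big\{\min_\pi\sum_{j:\ b\text{ occurs at }j}-\log\pi(X_j),\ \ \min_v\sum_{a\in\cA}F(b^{v,a})\Big\}.$$
Here $\pi$ ranges over the allowed leaf laws, $b^{v,a}$ extends $b$ by the symbol $a$ at a new offset $v$, and the second option is absent when $|b|=k-1$. The time needed is polynomial in $n$ and in the number of patterns. This number is polynomial in $n$ for bounded $k$. It is also polynomial for $k=O(\log n)$ if we admit only trees whose supports, together with the origin, are connected. Indeed, the number of connected sets of size $k$ containing the origin is at most exponential in $k$. The two inequalities of Corollary \ref{trees} then hold for the trees $\tau$ of this kind.

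\end{document}
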